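\documentclass[12pt,fleqn,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[in]{fullpage}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{parskip}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textit{\roman*)},ref=\textit{\roman*)}}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\G}{\mathbf{G}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
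\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}

\title[]{Hilbert's fourteenth problem for spherical varieties over non-closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X=G/H$ be a homogeneous variety of a connected reductive group over a field $k$ of characteristic zero. It is $k$-spherical if a minimal parabolic $k$-subgroup has a dense orbit in it. We prove that $k[X]$ is finitely generated for all such $X$ if and only if every finite dimensional division algebra over $k$ is commutative. In particular, finite generation fails for real and for $p$-adic spherical varieties. It fails for all classical groups of rank at least $17$ over a non-commutative division algebra. Apart from one series of orthogonal groups, it also fails for a power of every isotropic absolutely simple group which is not quasi-split. On the other hand, it holds whenever the isotropic simple factors of $G$ are split.
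\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero and let $X=G/H$ be the quotient of a connected reductive $k$-group by a $k$-subgroup. Hilbert's fourteenth problem for $X$ asks whether the algebra $k[X]$ of regular functions is finitely generated. If it is, then $H$ has finitely generated invariants on every affine $G$-variety, see \cite{Gro}. The basic positive result is the following case of a theorem of F.~Knop \cite{Kno}.

\begin{theorem}\label{thm:Knop}
Suppose that $X$ is spherical, i.e., that over the algebraic closure of $k$ it contains a dense orbit of a Borel subgroup. Then $k[X]$ is finitely generated.
\end{theorem}

Knop's theorem also allows the general Borel orbit to have codimension one. Some hypothesis is needed, since the counterexamples of M.~Nagata \cite{Nag} and S.~Mukai \cite{Muk} come from unipotent subgroups of $SL(2)^r$.

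Over a non-closed field one works with a larger class of varieties. One calls $X$ \emph{$k$-spherical} if a minimal parabolic $k$-subgroup $P\subseteq G$ has a dense orbit in $X$. For $k=\RR$ these are the spaces with finite multiplicities in harmonic analysis \cite{KO}. Much of the geometry of spherical varieties extends to this class, notably the local structure theorem and the wonderful completion \cite{KKS,KK}. To our knowledge it has not been decided whether Theorem~\ref{thm:Knop} extends, even for $k=\RR$.

We answer this question for every $k$. Let us say that $G$ has \emph{property} (F) if $k[G/H]$ is finitely generated whenever $G/H$ is $k$-spherical.

\begin{theorem}\label{thm:fields}
The following conditions on $k$ are equivalent:
\begin{enumerate}
\item Every connected reductive $k$-group has property {\rm(F)}.
\item Every finite dimensional division algebra over $k$ is commutative.
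\item Every connected reductive $k$-group is quasi-split.
\end{enumerate}
\end{theorem}

Thus Theorem~\ref{thm:Knop} extends only to those fields over which the two notions of sphericity coincide. The counterexamples are explicit and exist already for simple groups.

\begin{theorem}\label{thm:classical}
Let $D$ be a non-commutative finite dimensional division algebra over $k$. Let $G$ be $SL(n,D)$ with $n\ge17$, or the special unitary group of a non-degenerate hermitian or skew-hermitian form over $D$ of Witt index at least $17$. Then $G$, regarded as a $k$-group, does not have property {\rm(F)}.
\end{theorem}

Over $\RR$ this applies to $SL(n,\HH)$, $Sp(p,q)$ and $SO^*(2m)$ for $n,p,q\ge17$ and $m\ge34$. The example behind the theorem is
\begin{equation}\label{eq:example}
X=SL(2,\HH)^8/N,\qquad
N=\left\{\left(\begin{pmatrix}1&b_j\\0&1\end{pmatrix}\right)_{j=1}^8\ \middle|\ b_1+\dots+b_8=0\right\}.
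\end{equation}
It is quasi-affine, and it is real spherical once the diagonal matrices of $SL(2,\HH)$ are allowed to act on the right. Here even the convex cone spanned by the highest weights of $\CC[X]$ is not finitely generated. Over $p$-adic fields and number fields there are such examples for groups of semisimple $k$-rank one (Proposition~\ref{prop:quaternion}).

The failure is not confined to groups defined by division algebras. In the notation of J.~Tits \cite{Tit}, the index $B_{n,n-1}$ belongs to the quadratic forms of dimension $2n+1$ with a $3$-dimensional anisotropic part.

\begin{theorem}\label{thm:powers}
Let $G$ be an absolutely simple $k$-group.
\begin{enumerate}
\item\label{it:powers-no} If $G$ is isotropic, not quasi-split and not of index $B_{n,n-1}$, then $G^{11}$ does not have property {\rm(F)}.
\item\label{it:powers-yes} If $G$ is anisotropic, quasi-split or of index $B_{2,1}$, then all powers of $G$ have property {\rm(F)}.
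\end{enumerate}
\end{theorem}

We leave open the powers of the groups of index $B_{n,n-1}$ with $n\ge3$. We also do not determine all simple groups which themselves have property (F), and we do not claim that $11$ and $17$ are optimal. Our last result is positive. It covers varieties in which Borel orbits have arbitrarily large codimension.

\begin{theorem}\label{thm:split}
If all isotropic simple factors of $G$ are split, then $G$ has property {\rm(F)}.
\end{theorem}

The counterexamples arise as follows. Write $P=LU$, put $V=U/[U,U]$ and let $N$ be the kernel of the sum map $U^r\to V$. Since $L$ has a dense orbit in $V$, the variety $G^r/N$ is $k$-spherical for $L\times G^r$, however large $r$ is. Its highest weight vectors, on the other hand, are forms on $V$ with assigned multiplicities at $r$ points of $\P(V)$. These points are parametrized by flags of the anisotropic kernel. They cannot move if $G$ is quasi-split. In most other cases they move freely enough for Mukai's argument with Cremona transformations to apply.

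Section~\ref{s:fg} contains some reduction lemmas, and Section~\ref{s:points} the facts on point configurations which we need. In Section~\ref{s:rank3} we compute the highest weight vectors and treat groups of absolute rank $3$. The negative results are derived from this in Section~\ref{s:general}. The positive results are proved in Sections~\ref{s:dense} and~\ref{s:orthogonal}.

\section{Finite generation}\label{s:fg}

Let $K$ be an algebraic closure of $k$. Since $K[X]=k[X]\otimes_kK$, finite generation can be tested over $K$. A \emph{$G$-algebra} is a commutative $K$-algebra with a rational action of $G$. The first lemma is standard, see \cite{Gro}.

\begin{lemma}\label{lemma:standard}
Let $G$ be a connected reductive $K$-group and $H$ a closed subgroup.
\begin{enumerate}
\item\label{it:U} Let $U$ be the unipotent radical of a parabolic subgroup. A $G$-algebra $\cR$ is finitely generated if and only if $\cR^U$ is.
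\item\label{it:sub} Let $H\subseteq G'\subseteq G$ with $G'$ connected reductive. Then $K[G/H]$ is finitely generated if and only if $K[G'/H]$ is.
\item\label{it:finite} Let $H'\subseteq H$ be normal of finite index. Then $K[G/H]$ is finitely generated if and only if $K[G/H']$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:U} One direction is the theorem of Hochschild and Mostow \cite{HM}. Conversely, the $G$-translates of generators of $\cR^U$ generate a $G$-stable subalgebra containing all highest weight vectors.

\ref{it:sub} We have $K[G/H]=(K[G]\otimes K[G'/H])^{G'}$. Conversely, the restriction $K[G]\to K[G']$ has a $G'$-equivariant section, so $K[G'/H]$ is a quotient of $K[G/H]$.

\ref{it:finite} The algebra $K[G/H]$ is the algebra of invariants of a finite group in $K[G/H']$. Hence the latter lies in the integral closure of the former in a finite field extension.
\end{proof}

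Next we pass to Levi subgroups. A cocharacter $\nu:\G_m\to G$ defines the parabolic subgroup $Q_\nu$ of all $g$ for which $\lim_{t\to0}\nu(t)g\nu(t)^{-1}$ exists. We write $Q_\nu=L_\nu U_\nu$, where $L_\nu$ is the centralizer of $\nu$. Call a character of $L_\nu$ \emph{ample} if it is positive on the coroots of all roots of $U_\nu$. Such characters always exist.

\begin{lemma}\label{lemma:Levi}
Let $H\subseteq Q_\nu$ be a closed subgroup which is normalized by $\nu$, and put $H_\nu=H\cap L_\nu$. Assume that some ample character $\chi$ of $L_\nu$ is trivial on $H_\nu$. If $K[G/H]$ is finitely generated, then so is $K[L_\nu/H_\nu]$.
\end{lemma}

\begin{proof}
Taking limits shows that $H\subseteq H_\nu U_\nu$. Let $U_\nu^-$ be opposite to $U_\nu$. By Lemma~\ref{lemma:standard}\,\ref{it:U} the algebra $K[G/H]^{U_\nu^-}$ is finitely generated. Conjugation by $\nu$ acts on it, so the subalgebra $\cR$ of invariants for this action is finitely generated, too.

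For $F\in\cR$ and $u^-lu$ in the open cell $U^-_\nu L_\nu U_\nu$ we have
\[
F(u^-lu)=\lim_{t\to0}F(l\,\nu(t)u\nu(t)^{-1})=F(l).
\]
Thus restriction embeds $\cR$ into $K[L_\nu/H_\nu]$. Conversely, $\varphi\in K[L_\nu/H_\nu]$ defines the function $F_\varphi(u^-lu)=\varphi(l)$ on the open cell, and $F_\varphi\in\cR$ as soon as $F_\varphi$ is regular on $G$. Since $\chi$ is ample, $F_\chi$ is regular on $G$ and vanishes exactly outside the open cell. Therefore $K[L_\nu/H_\nu]=\cR[F_\chi^{-1}]$.
\end{proof}

All of our counterexamples have the following shape.

\begin{lemma}\label{lemma:spherical}
Let $P=LU$ be a minimal parabolic subgroup of a connected reductive $k$-group $G$. Let $N\subseteq U$ be a $k$-subgroup containing $[U,U]$. Let $S\subseteq L$ be a $k$-subgroup which normalizes $N$ and has a dense orbit in $U/N$. Then $G/SN$ is $k$-spherical.
\end{lemma}

\begin{proof}
Let $P^-$ be opposite to $P$ with $P\cap P^-=L$, and let $u\in U$ map into the dense orbit. Then $P^-uSN=\bigcup_{s\in S}P^-(s^{-1}us)N$ is dense in the open cell $P^-U$.
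\end{proof}

\section{Point configurations}\label{s:points}

Let $V$ be a vector space of dimension $c\ge3$ over a field of characteristic zero, and let $\ell=(\ell_1,\dots,\ell_r)$, $r>c$, be rational points of the space $\P(V)$ of lines in $V$. We denote by $\Sigma(\ell)$ the set of all $(n,m_1,\dots,m_r)\in\ZZ^{1+r}$ for which there is a non-zero form $f$ of degree $n$ on $V$ with $\mult_{\ell_j}f\ge m_j$ for all $j$. Note that for $0\ne w\in V$,
\begin{equation}\label{eq:mult}
\mult_{[w]}f=n-\deg_sf(v+sw).
\end{equation}

Suppose that any $c$ of the points are linearly independent. Given $J\subseteq\{1,\dots,r\}$ with $|J|=c$, choose coordinates $(x_j)_{j\in J}$ such that the $\ell_j$, $j\in J$, are the coordinate points. Keep these points and replace the others by their images under $(x_j)\mapsto(x_j^{-1})$. The new configuration $\ell^J$ is well defined up to projective equivalence.

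\begin{definition}
The configuration $\ell$ is \emph{Cremona general} if any $c$ of its points are independent and if this stays true after every sequence of operations $\ell\mapsto\ell^J$.
\end{definition}

This is a countable list of open conditions defined over $\QQ$. So if an irreducible $K$-variety of configurations has a Cremona general point over some extension field, then its generic point is Cremona general.

The next lemma is due to Mukai \cite{Muk}. We include its proof.

\begin{lemma}\label{lemma:Mukai}
Let $\ell$ be Cremona general and $c^2\le r(c-2)$. Then the convex cone spanned by $\Sigma(\ell)$ has infinitely many extremal rays.
\end{lemma}

\begin{proof}
For $J$ as above put $\delta=(c-2)n-\sum_{j\in J}m_j$. Let $\sigma_J$ be the linear map which adds $\delta$ to $n$ and to each $m_j$ with $j\in J$, and which fixes the other $m_j$. It is an involution and it preserves the linear form $cn-\sum_jm_j$.

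Let $f$ be a form belonging to $(n,m)\in\Sigma(\ell)$. By \eqref{eq:mult} it has degree at most $n-m_j$ in $x_j$. Hence
\[
f'(x)=f(x^{-1})\prod_{j\in J}x_j^{n-m_j}
\]
is a form of degree $n+\delta$ which again has degree at most $n-m_j$ in $x_j$. The points $\ell_j$ with $j\notin J$ lie off the coordinate hyperplanes, so their multiplicities are unchanged. Thus $\sigma_J$ maps $\Sigma(\ell)$ into $\Sigma(\ell^J)$, and by symmetry onto it.

For every configuration we have $n\ge0$ on $\Sigma$, and the elements with $n=0$ are those with all $m_j\le0$. So $\varepsilon=(0,-1,0,\dots,0)$ always spans an extremal ray. It follows that each element $(n,m)$ of the orbit of $\varepsilon$ under the group generated by the $\sigma_J$ spans an extremal ray for $\ell$. These elements satisfy $n\ge0$ and $cn-\sum_jm_j=1$, so different ones span different rays. Finally, let $J$ index $c$ smallest ones among the $m_j$. Then
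\[
\sum_{j\in J}m_j\le\frac cr(cn-1)<(c-2)n.
\]
Hence $\sigma_J$ increases $n$, and the orbit is infinite.
\end{proof}

To find Cremona general configurations we use the classical device of putting the points on an elliptic curve, cf.\ \cite{DO}. An \emph{elliptic normal curve} in $\P(V)$ is a smooth curve of genus one embedded by a complete linear system, necessarily of degree $c$.

\begin{lemma}\label{lemma:elliptic}
Let $C\subset\P(V)$ be an elliptic normal curve over an algebraically closed field, with hyperplane class $\cL$. Let $p_1,\dots,p_r\in C$ be such that $\cL,p_1,\dots,p_r$ are $\ZZ$-linearly independent in $\Pic C$. Then $(p_1,\dots,p_r)$ is Cremona general.
\end{lemma}

\begin{proof}
No $c$ of the points lie in a hyperplane, since their sum would have class $\cL$. It remains to see that the hypothesis survives the operation attached to a set $J$.

Put $\tau=\cL-\sum_{j\in J}p_j\ne0$, and for $i\in J$ let $q_i$ be the point of class $p_i+\tau$. The coordinate $x_i$ cuts out the divisor $q_i+\sum_{j\in J\setminus\{i\}}p_j$. So on $C$ the map $(x_i^{-1})$ is given by sections $s_i$ with divisors $p_i+\sum_{j\in J\setminus\{i\}}q_j$. Their class is $\cL'=\cL+(c-2)\tau$. We have $s_i(q_j)\ne0$ if and only if $i=j$. Hence the $s_i$ are a basis of $H^0(C,\cL')$, and they map the $q_j$ to the coordinate points.

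The new configuration therefore consists of the $q_j$, $j\in J$, and the $p_j$, $j\notin J$, on the curve embedded by $\cL'$. Since $\cL'-\sum_{j\in J}q_j=-\tau$, the new classes generate the same subgroup of $\Pic C$ as the old ones. So they are independent.
\end{proof}

\begin{corollary}\label{cor:general}
Each of the following $K$-varieties has a Cremona general point over an extension field of $K$:
\begin{enumerate}
\item\label{it:orbit} $\cO^r$, where $\cO$ is $\P^2$, $\P^3$, a smooth quadric in $\P^3$ or $\P^4$, or the Veronese surface in $\P^5$.
\item\label{it:lines} $\prod_{j=1}^r(\P^1\times\{a_j\})$, where $\P^1\times\P^1\subset\P^3$ is the Segre quadric and $a_1,\dots,a_r\in\P^1(K)$ are distinct.
\end{enumerate}
\end{corollary}

\begin{proof}
\ref{it:orbit} It suffices to find an elliptic normal curve $C\subset\cO$ and to take the generic point of $C^r$. This is clear for projective spaces. The Veronese surface contains the image of a smooth plane cubic. An elliptic normal curve of degree $4$ or $5$ is cut out by quadrics as a scheme, so by Bertini's theorem it lies on a smooth quadric.

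\ref{it:lines} We may assume $a_j\in K$. Choose a cubic polynomial $g\in K[x]$ with simple roots such that the $g(x+a_j)$ are pairwise coprime. Let $C$ be the elliptic curve $y^2=g(x)$ with origin $o$ at infinity. Let $t$ be transcendental over $K$ and put
\[
p_j=\bigl(t+a_j,\sqrt{g(t+a_j)}\,\bigr).
\]
The Galois group over $K(t)$ changes the signs of the square roots independently. So a relation $\sum n_jp_j=0$ in the group $C$ implies $2n_jp_j=0$ for each $j$. As $p_j$ is not defined over $K$, it is not a torsion point, and $n_j=0$.

Over a larger field choose a point $p_0$ which is independent of $p_1,\dots,p_r$. Map $C$ to $\P^1\times\P^1$ by the pencil $|o+p_0|$ and by the function $x-t$. The two pencils have different classes, so this embeds $C$ as an elliptic normal curve with $\cL=3o+p_0$. The point $p_j$ lies on $\P^1\times\{a_j\}$, and Lemma~\ref{lemma:elliptic} applies.
\end{proof}

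\section{The rank-3-case}\label{s:rank3}

In this section we work over $K$. Let $G$ be connected reductive, let $T\subseteq B$ be a maximal torus and a Borel subgroup, and let $B^-$ be the opposite Borel subgroup. We denote their unipotent radicals by $U_B$ and $U_B^-$, and the root subgroups by $x_\beta:\G_a\to G$. The following description of the simple modules goes back to D.~P.~Zhelobenko \cite{Zhe}.

\begin{lemma}\label{lemma:indicator}
Let $\lambda$ be a dominant weight. Restriction to $U_B$ identifies the space of all $F\in K[G]$ with $F(bg)=\lambda(b)F(g)$ for $b\in B^-$ with
\[
\cF_\lambda=\{f\in K[U_B]\mid \deg_sf(x_\beta(s)u)\le\langle\lambda,\beta^\vee\rangle\text{ for all simple roots }\beta\}.
\]
\end{lemma}

\begin{proof}
Every $f\in K[U_B]$ defines a function $F(bu)=\lambda(b)f(u)$ on the open cell. Let $P_\beta\supset B$ and $P_\beta^-\supset B^-$ be the parabolic subgroups of semisimple rank one attached to $\beta$. The open sets $P_\beta^-\times R_uP_\beta$ cover $G$ up to codimension $2$. By the case of $SL(2)$, the function $F$ is regular on such a set if and only if the inequality for $\beta$ holds.
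\end{proof}

Let $Q=LU\supseteq B$ be a parabolic subgroup with $T\subseteq L$, and put $U_L=U_B\cap L$. We call the simple roots of $L$ \emph{black} and the other simple roots \emph{white}. Let $V$ be a quotient of the $L$-module $U/[U,U]$ of dimension $c\ge3$, with projection $\pi:U\to V$. Let $\alpha$ be a white root with $e:=\pi(x_\alpha(1))\ne0$, and let $\cO\subseteq\P(V)$ be the closure of $U_L[e]$. For $d_1,\dots,d_r\in GL(V)$ we put
\begin{equation}\label{eq:N}
N=\Bigl\{(u_1,\dots,u_r)\in U^r\ \Big|\ \sum_{j=1}^rd_j\pi(u_j)=0\Bigr\}.
\end{equation}

\begin{proposition}\label{prop:main}
Assume that $c^2\le r(c-2)$ and that $d_1\cO\times\dots\times d_r\cO$ has a Cremona general point over an extension field of $K$. Then $K[G^r/N]$ is not finitely generated.
\end{proposition}

\begin{proof}
Let $\cR$ be the algebra of $(U_B^-)^r$-invariants in $K[G^r/N]$. By Lemma~\ref{lemma:standard}\,\ref{it:U} it suffices to show that $\cR$ is not finitely generated. Lemma~\ref{lemma:indicator}, applied to $G^r$, gives
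\[
\cR=\bigoplus_{\lambda=(\lambda_1,\dots,\lambda_r)}\cF_\lambda^N,
\]
where $N$ acts by right translations.

Write the elements of $U_B^r$ as $(l_ju_j)_j$ with $l_j\in U_L$ and $u_j\in U$. The $N$-invariant functions are then the polynomials $f(l,v)$ in $l=(l_1,\dots,l_r)$ and $v=\sum_jd_j\pi(u_j)$. Since $x_\alpha(s)l_ju_j=l_j\,(l_j^{-1}x_\alpha(s)l_j)\,u_j$, left multiplication by $x_\alpha(s)$ in the $j$-th factor is the map
\begin{equation}\label{eq:translation}
(l,v)\mapsto(l,\,v+s\,d_jl_j^{-1}e).
\end{equation}

Choose a cocharacter $z$ of $T$ which vanishes on the black roots and has the same value $w>0$ on all white roots. Conjugation by $z(t)$ in all factors preserves $\cF_\lambda^N$, fixes $l$ and multiplies $v$ by $t^w$. Hence $\cR$ is graded by the pairs $(\lambda,n)$, where $n$ is the degree in $v$. Let $\Gamma$ be the set of degrees of its non-zero components and put
\[
\rho(\lambda,n)=\bigl(n,\ n-\langle\lambda_1,\alpha^\vee\rangle,\ \dots,\ n-\langle\lambda_r,\alpha^\vee\rangle\bigr).
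\]
Consider the configuration $\ell=([d_jl_j^{-1}e])_j$ over the function field $K(U_L^r)$. It lies over the generic point of $\prod_jd_j\cO$, so it is Cremona general. We claim that $\rho(\Gamma)$ and $\Sigma(\ell)$ span the same convex cone.

A non-zero element of degree $(\lambda,n)$ is a form of degree $n$ in $v$ over $K(U_L^r)$. By \eqref{eq:translation} and \eqref{eq:mult} its multiplicity at $\ell_j$ is at least $n-\langle\lambda_j,\alpha^\vee\rangle$. Thus $\rho(\Gamma)\subseteq\Sigma(\ell)$.

Conversely, let $f$ be a form belonging to $(n,m)\in\Sigma(\ell)$. After clearing denominators it is a polynomial $f(l,v)$. We have $n-m_j\ge0$. So there are rational dominant weights $\lambda_j$ with $\langle\lambda_j,\alpha^\vee\rangle=n-m_j$ whose values on the other simple coroots are as large as we like. For such a choice $f$ satisfies all inequalities of Lemma~\ref{lemma:indicator}. If $i\ge1$ is such that $i\lambda$ is integral, then $f^i\in\cF^N_{i\lambda}$. Hence $i(n,m)\in\rho(\Gamma)$, which proves the claim.

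If $\cR$ were finitely generated, then so would be the cone spanned by $\Gamma$ and its image under $\rho$. This contradicts Lemma~\ref{lemma:Mukai}.
\end{proof}

\begin{remark}\label{rem:cone}
Suppose that all $d_j=1$. Then $L$, embedded diagonally, normalizes $N$ and acts on $G^r/N$ from the right. Right translation by $z(t)$ multiplies the component of $\cR$ of degree $(\lambda,n)$ by $t^{\langle\lambda_1+\dots+\lambda_r,z\rangle-nw}$. So each component is an $L$-module, and $\Gamma$ is a linear image of the set of highest weights of the $L\times G^r$-module $K[G^r/N]$. Therefore the cone spanned by these weights is not finitely generated.
\end{remark}

We write $N_r(Q)$ for the group \eqref{eq:N} with $V=U/[U,U]$ and all $d_j=1$. Now let $G$ have semisimple rank $3$ and let $\alpha$ be the only white root. Then $V$ is a simple $L$-module with lowest weight vector $e$, so $\cO$ is the closed $L$-orbit in $\P(V)$. We need the following six cases, with roots numbered as in Bourbaki.
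\begin{equation}\label{eq:table}
\begin{array}{c|c|l}
(\text{type},\alpha)&c&\cO\\\hline
(A_3,\alpha_1)&3&\P^2\\
(A_3,\alpha_2)&4&\text{smooth quadric}\\
(B_3,\alpha_1)&5&\text{smooth quadric}\\
(C_3,\alpha_1)&4&\P^3\\
(C_3,\alpha_2)&4&\text{smooth quadric}\\
(C_3,\alpha_3)&6&\text{Veronese surface}
\end{array}
\end{equation}
The inequality $c^2\le r(c-2)$ holds for $r=9$ in all of them, and for $r=8$ if $c=4$. So Corollary~\ref{cor:general}\,\ref{it:orbit} and Proposition~\ref{prop:main} yield:

\begin{corollary}\label{cor:rank3}
In the cases \eqref{eq:table} let $r=9$, or let $r=8$ and $c=4$. Then $K[G^r/N_r(Q)]$ is not finitely generated.
\end{corollary}

\section{The general case}\label{s:general}

First we remove the restriction on the rank.

\begin{lemma}\label{lemma:subdiagram}
Let $Q=LU$ be a parabolic subgroup of a connected reductive $K$-group $G$. Assume that its colored Dynkin diagram contains one of the diagrams \eqref{eq:table} as a full subdiagram, and let $r$ be as in Corollary~\ref{cor:rank3}. Then $K[G^r/N_r(Q)]$ is not finitely generated.
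\end{lemma}

\begin{proof}
Let $\nu$ be a dominant cocharacter of $T$ which vanishes on the three roots of the subdiagram and on no other simple root. Let $G'$ be its centralizer and put $Q'=Q\cap G'$, $U'=U\cap G'$. The weights of $\nu$ on $U$ are non-negative. Hence $U'/[U',U']$ is the zero weight space of $U/[U,U]$, and
\[
N_r(Q)\cap(G')^r=N_r(Q').
\]
Embedded diagonally into $G^r$, the cocharacter $\nu$ normalizes $N_r(Q)$, and its parabolic subgroup contains $N_r(Q)$. All characters are trivial on the unipotent group $N_r(Q')$. Now apply Lemma~\ref{lemma:Levi} and Corollary~\ref{cor:rank3}.
\end{proof}

We return to the field $k$. The colored diagram of a minimal parabolic $k$-subgroup is the one underlying the Tits index. Its black roots are the simple roots of the anisotropic kernel.

\begin{proposition}\label{prop:quaternion}
Let $D$ be a quaternion division algebra with center $k$ and let $L\subset SL(2,D)$ be the group of diagonal matrices. Let $k'$ be either $k^8$ or a field extension of degree $9$. Regard $G_1=SL(2,D\otimes k')$ as a $k$-group and put
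\[
N=\left\{\begin{pmatrix}1&b\\0&1\end{pmatrix}\in G_1\ \middle|\ \operatorname{tr}_{k'/k}b=0\right\}.
\]
Then $X=G_1/N$ is a quasi-affine $k$-spherical homogeneous variety of $L\times G_1$. Neither $k[X]$ nor the cone spanned by the highest weights of $K[X]$ is finitely generated.
\end{proposition}

\begin{proof}
The variety $X$ is quasi-affine because $N$ is unipotent. We have $X=(L\times G_1)/SN$, where $S$ is the diagonal copy of $L$. An extension of odd degree does not split $D$. So in both cases the upper triangular matrices form a minimal parabolic $k$-subgroup $P_1$ of $G_1$, and $L\times P_1$ is one of $L\times G_1$. The group $L$ has a dense orbit in $R_uP_1/N=D$. Thus $X$ is $k$-spherical by Lemma~\ref{lemma:spherical}.

Over $K$ we have $G_1=SL(4)^r$ and $N=N_r(Q)$, where $r=\dim_kk'$ and $Q$ is of type $(A_3,\alpha_2)$. The assertion follows from Corollary~\ref{cor:rank3} and Remark~\ref{rem:cone}.
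\end{proof}

For $k=\RR$ and $k'=\RR^8$ this is the example \eqref{eq:example}. If $k$ is a $p$-adic field or a number field, then we can take a field for $k'$, and $L\times G_1$ has semisimple $k$-rank one.

\begin{remark}
No normal completion $\overline X$ of $X_K$ has a finitely generated Cox ring. Indeed, if $Y$ is the sum of the boundary divisors, then $K[X]$ is a quotient of $\bigoplus_{n\ge0}H^0(\overline X,nY)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
Let first $G=SL(17,D)$. Let $Q_\nu=L_\nu U_\nu$ be the group of block upper triangular matrices with diagonal blocks $g_1,\dots,g_9$ of sizes $2,2,2,2,1,2,2,2,2$. Then $L_\nu$ has the normal subgroup $G_1=SL(2,D)^8$. Let $N\subset G_1$ consist of the tuples of matrices $\left(\begin{smallmatrix}1&b_i\\0&1\end{smallmatrix}\right)$, $i\ne5$, with $\sum b_i=0$.

Over $K$ the group $SL(2,D)$ is a product of copies of $SL(2d)$, where $d\ge2$ is the degree of $D$. In each copy only the middle root is white. So the diagram contains $(A_3,\alpha_2)$, and $K[G_1/N]$ is not finitely generated by Lemma~\ref{lemma:subdiagram}.

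Let $Z$ be the center of the $k$-group $GL(1,D)$. Let $S\subset L_\nu$ be the image of $SL(1,D)\times Z$ under
\[
(a,t)\mapsto(g_1,\dots,g_9),\qquad g_5=at^{-8},\qquad g_i=\begin{pmatrix}at&0\\0&1\end{pmatrix}\text{ for }i\ne5.
\]
Put $H_{17}=SNU_\nu$. The group $NU_\nu$ is the kernel of the homomorphism $\sum b_i$ from the upper unitriangular group onto $D$. The group $S$ acts on $D$ through left multiplication by $at$, hence with a dense orbit. So $G/H_{17}$ is $k$-spherical by Lemma~\ref{lemma:spherical}.

Let $|g_i|$ be the norm over $k$ of the reduced norm of $g_i$. The character $\prod_i|g_i|^{5-i}$ of $L_\nu$ is ample and trivial on $SN$. Suppose that $K[G/H_{17}]$ is finitely generated. Then so is $K[L_\nu/SN]$ by Lemma~\ref{lemma:Levi}. Lemma~\ref{lemma:standard}\,\ref{it:sub} gives the same for
\[
SG_1/SN=G_1/(S\cap G_1)N.
\]
The group $S\cap G_1$ is finite, since its elements satisfy $t^d=1$ and $a=t^8$. By Lemma~\ref{lemma:standard}\,\ref{it:finite} the algebra $K[G_1/N]$ is finitely generated, a contradiction.

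Any other group $G$ of the theorem has a parabolic $k$-subgroup $Q'=L'U'$ with $[L',L']=SL(17,D)\times G''$. It is the stabilizer of a subspace of dimension $17$, which in the unitary case is totally isotropic. Let $U''$ be the unipotent radical of a minimal parabolic $k$-subgroup of $G''$ and put $H=H_{17}U''U'$. Lemma~\ref{lemma:spherical} applies with the same $S$, so $G/H$ is $k$-spherical. All characters of $L'$ are trivial on $H_{17}U''$. If $K[G/H]$ were finitely generated, then by Lemmas~\ref{lemma:Levi} and~\ref{lemma:standard}\,\ref{it:sub} so would be
\[
K[SL(17,D)/H_{17}]\otimes K[G''/U''].
\]
This is impossible, since the first factor is a quotient of this algebra.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
The first condition implies the second by Theorem~\ref{thm:classical}. The second says that $k$ has dimension at most one. Over a perfect field of this kind every connected reductive group is quasi-split, by R.~Steinberg \cite{Ste}. Finally, if $G$ is quasi-split then $P$ is a Borel subgroup, and Theorem~\ref{thm:Knop} gives property (F).
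\end{proof}

For arbitrary simple groups we use the tables of \cite{Tit}.

\begin{lemma}\label{lemma:tables}
Let $G$ be absolutely simple, isotropic and not quasi-split. Then the index of $G$ contains one of the diagrams \eqref{eq:table}, or it is $B_{n,n-1}$ with $n\ge2$, or it is ${}^2A^{(1)}_{2p+1,p}$ with $p\ge1$.
\end{lemma}

\begin{proof}
The last two series are the isotropic indices with exactly one black root. So assume that there are at least two black roots.

Let the diagram be simply laced. If two black roots are adjacent, then there is a chain white--black--black, which is $(A_3,\alpha_1)$. Otherwise $G$ is a group of type $A_n$ or $D_n$ attached to a quaternion algebra, an orthogonal group with $4$-dimensional anisotropic part, a trialitarian group of $k$-rank one, or of index $E_{7,4}^9$. Each of these contains $(A_3,\alpha_2)$.

In type $B_n$ the black roots form a terminal segment. We find $(B_3,\alpha_1)$ if it has length $2$, and $(A_3,\alpha_1)$ otherwise. In type $C_n$, $n\ge3$, the white roots are $\alpha_d,\alpha_{2d},\dots,\alpha_{qd}$ for some $d\ge2$ and $q\ge1$. For $d=2$ the first three roots form $(A_3,\alpha_2)$ or $(C_3,\alpha_2)$. For $d>2$ the roots $\alpha_{d-2},\alpha_{d-1},\alpha_d$ form $(A_3,\alpha_1)$ or $(C_3,\alpha_3)$. The index $F_{4,1}^{21}$ contains $(C_3,\alpha_1)$. Type $G_2$ does not occur.
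\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:powers}\,\ref{it:powers-no}]
Let $P=LU$ be a minimal parabolic $k$-subgroup of $G$. We first find a connected reductive $k$-subgroup $S\subseteq L$ and a $k$-subgroup $N\subseteq U^9$ of the form \eqref{eq:N} with these properties: $S$ commutes with the $d_j$, it has a dense orbit in $V$, and $K[G^9/N]$ is not finitely generated.

If the index contains one of the diagrams \eqref{eq:table}, we take $S=L$ and $N=N_9(P)$. By R.~W.~Richardson \cite{Ric}, $P$ has a dense orbit in $U$. So $L$ has one in $U/[U,U]$, and Lemma~\ref{lemma:subdiagram} applies.

By Lemma~\ref{lemma:tables} the remaining index is ${}^2A^{(1)}_{2p+1,p}$. Here the only black root is $\alpha_{p+1}$. Its two neighbors restrict to the same simple root of the maximal split torus $A\subseteq L$. Let $V$ be the corresponding weight space of $U/[U,U]$. Over $K$ we have $V=K^2\otimes K^2$, with $[L,L]=SL(2)$ acting on the first factor. Thus $S=[L,L]A$ has a dense orbit in $V$. For $\alpha=\alpha_p$ the variety $\cO$ is a line $\P^1\times\{a\}$ on the Segre quadric.

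The centralizer of $S$ in $GL(V)$ is a $k$-form of the group $GL(2)$ of the second factor, and its $k$-points are Zariski dense. So it has $k$-points $d_1,\dots,d_9$ such that the points $d_ja\in\P^1(K)$ are distinct. Define $N$ by \eqref{eq:N}. Then $K[G^9/N]$ is not finitely generated by Corollary~\ref{cor:general}\,\ref{it:lines} and Proposition~\ref{prop:main}.

In both cases let $P^-=LU^-$ be opposite to $P$, embed $S$ diagonally into $G^{11}$, and put
\[
H=S\cdot(U\times U^-\times N).
\]
Lemma~\ref{lemma:spherical}, for the minimal parabolic $P\times P^-\times P^9$, shows that $G^{11}/H$ is $k$-spherical. Consider the parabolic $P\times P^-\times G^9$. If $\chi$ is an ample character of $L$ for $P$, then $(\chi,\chi^{-1},1)$ is an ample character of $L\times L\times G^9$ which is trivial on $SN$. If $K[G^{11}/H]$ were finitely generated, then Lemmas~\ref{lemma:Levi} and~\ref{lemma:standard}\,\ref{it:sub} would give the same for $SG^9/SN=G^9/N$.
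\end{proof}

\section{Divisors with dense rational points}\label{s:dense}

Write a minimal parabolic $k$-subgroup as $P=MAU$, where $M$ is connected anisotropic and $A$ is a maximal split torus. We need the following theorem of G.~Kempf \cite[Cor.~4.4 and the remark after it]{Kem}: in an affine $M$-variety over $k$, the orbit of every $k$-point is closed. Applying it at the rational points of a $P$-stable subvariety is a technique of Knop--Kr\"otz \cite{KK} and Knop--Zhgoon \cite{KZ}. The next lemma is close to the results on valuations in \cite{KK}.

\begin{lemma}\label{lemma:valuation}
Let $X=G/H$ be $k$-spherical with open $P$-orbit $X^\circ$. Let $Y\subset X$ be a $P$-stable prime divisor in which $Y(k)$ is Zariski dense, and let $v_Y$ be its valuation. Then there is a $\QQ$-valued linear form $\rho_Y$ on the character group of $A$ such that $v_Y(f)=\rho_Y(\chi)$ for every non-zero $f\in K[X^\circ]^U$ of $A$-weight $\chi$.
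\end{lemma}

\begin{proof}
Since $X^\circ$ is one orbit, an $MU$-invariant $A$-eigenfunction on it is invertible, and it is determined up to a scalar by its weight. So there is a linear form $\rho_Y$ for which the formula holds for these functions.

Let $W\ne0$ be a finite dimensional $M$-stable subspace of the $\chi$-weight space of $K[X^\circ]^U$ which is defined over $k$. Let $m$ be the minimum of $v_Y$ on $W$. We claim that $m=\rho_Y(\chi)$.

Let $\varphi:X^\circ\to W^*$ be the evaluation map and let $t\in k(X)$ satisfy $v_Y(t)=1$. By density there is $y\in Y(k)$ at which $t^{-m}\varphi$ is regular, with a value $w\ne0$. The orbit $Mw$ is closed by Kempf's theorem. So there is a homogeneous $M$-invariant polynomial $p$ on $W^*$ of degree $i\ge1$ with $p(w)\ne0$. The function $p\circ\varphi$ is $MU$-invariant of weight $i\chi$, and $v_Y(p\circ\varphi)=im$. This proves the claim.

The subspace of $W$ where $v_Y>m$ is again $M$-stable and defined over $k$. By the claim it is zero. Since every $f$ of weight $\chi$ lies in some $W$, the lemma follows.
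\end{proof}

We also use a theorem of A.~Borel and J.~Tits \cite{BT}: every $k$-subgroup $H\subseteq G$ lies in a parabolic $k$-subgroup $Q$ with $R_uH\subseteq R_uQ$. After choosing Levi subgroups $L_H\subseteq L_Q$ of $H$ and $Q$, we see that $Q/H=L_Q\times^{L_H}(R_uQ/R_uH)$ is affine.

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Let $X=G/H$ be $k$-spherical and choose $Q$ as above. Let $Q^-$ be opposite to $Q$ with respect to $L_Q$, and take $P\subseteq Q^-$. Then
\[
X_0=Q^-Q/H\cong R_uQ^-\times Q/H
\]
is an open $P$-stable subset of $X$. The algebra $K[X_0]^U=K[Q/H]^{U\cap L_Q}$ is finitely generated by Lemma~\ref{lemma:standard}\,\ref{it:U}.

The groups $P$ and $Q$ contain the center and the anisotropic simple factors of $G$. So $G/Q$ is a flag variety of a split group, on which $P$ acts through a Borel subgroup. Hence every double coset $PgQ$ has a representative $g\in G(k)$. The $k$-points are dense in $P$ and in $Q$, and therefore in $PgQ/H$. Thus Lemma~\ref{lemma:valuation} applies to all prime divisors $Y_1,\dots,Y_s$ contained in $X\setminus X_0$.

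Since $X$ is smooth, $K[X]^U$ is the sum of those $A$-weight spaces of $K[X_0]^U$ whose weight satisfies $\rho_{Y_i}(\chi)\ge0$ for all $i$. These inequalities define a rational polyhedral cone, so $K[X]^U$ is finitely generated by Gordan's lemma. Now apply Lemma~\ref{lemma:standard}\,\ref{it:U} once more.
\end{proof}

\section{Orthogonal groups of rank one}\label{s:orthogonal}

Let $q$ be the sum of a hyperbolic plane and an anisotropic quadratic space $E\ne0$, and let $G$ be $SO(q)$ or $Spin(q)$. Then $P=LU$ with $U\cong E$, and $L$ acts on $E$ by similitudes. Since $H/R_uH$ is reductive, $K[G^r/H]$ is finitely generated as soon as $K[G^r/R_uH]$ is.

\begin{proposition}
The algebra $k[G/H]$ is finitely generated for every $k$-subgroup $H\subseteq G$.
\end{proposition}

\begin{proof}
After conjugation, $R_uH$ is a $k$-subspace $W\subseteq E$, and we may assume $W\ne0$. It is non-degenerate because $E$ is anisotropic. So it is the unipotent radical of a parabolic subgroup in the special orthogonal or spin group of the sum of the hyperbolic plane and $W$. Now use Lemma~\ref{lemma:standard}\,\ref{it:U} and~\ref{it:sub}.
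\end{proof}

Together with Theorem~\ref{thm:powers}\,\ref{it:powers-no} for $\dim E\ge4$, this shows that property (F) does not pass to products. The case $\dim E=3$, which is the index $B_{2,1}$, is different.

\begin{lemma}\label{lemma:conic}
Let $\dim E=3$ and let $\pi_1,\dots,\pi_r:E\to V$ be surjective $k$-linear maps, $V\ne0$. If $\dim V=3$, assume that they induce proportional quadratic forms on $V$. Let $W\subseteq E^r=U^r$ be the kernel of $\sum_j\pi_j$. Then $K[G^r/W]$ is finitely generated.
\end{lemma}

\begin{proof}
We may assume $G=Spin(q)$. Identify $E_K$ with $S^2K^2$, so that the isotropic vectors are the squares. We describe the algebra $\cR$ of $(U_B^-)^r$-invariants as in the proof of Proposition~\ref{prop:main}. Here $U_L$ is one-dimensional, and the inequality for the black root bounds the degree in $l_j$. So we replace $l_j$ by a homogeneous variable $y_j\in K^2$.

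For a non-zero multihomogeneous polynomial $f(y_1,\dots,y_r,v)$ of degree $n$ in $v$ put
\[
\mu_j(f)=n-\deg_sf\bigl(y,\,v+s\,\pi_j(y_j^2)\bigr).
\]
Then $\cR$ is isomorphic to the subalgebra of $K[y,v,t_1^{\pm1},\dots,t_r^{\pm1}]$ spanned by all $f\prod t_j^{m_j}$ with $m_j\le\mu_j(f)$. It suffices to find a finite set of multihomogeneous polynomials such that every $f$ is a linear combination of monomials $g$ in them with $\mu_j(g)\ge\mu_j(f)$ for all $j$.

If $\dim V=1$, then all $\mu_j$ vanish and the coordinates suffice. Let $\dim V=2$. The kernel of $\pi_j$ is not isotropic, so the polynomials $g_j=\det(v,\pi_j(y_j^2))$ are irreducible. They are pairwise non-proportional, and $\mu_j(f)$ is the exponent of $g_j$ in $f$. So we take the coordinates and the $g_j$.

Let $\dim V=3$. After linear changes of the $y_j$ we may assume $V=S^2K^2$ and $\pi_j=\mathrm{id}$. We restrict to the conic, in the manner of A.-M.~Castravet and J.~Tevelev \cite{CT}. Let $[\ ,\ ]$ be the determinant on $K^2$ and let $e_1,e_2$ be a basis. Let $v(x,x')$ be the linear function of $v$ whose value at $v=z^2$ is $[z,x][z,x']$. We take the coordinates of the $y_j$, the discriminant $\Delta(v)$, and the $v(x,x')$ with $x,x'\in\{e_1,e_2,y_1,\dots,y_r\}$. Observe that $\mu_j(\Delta)=1$ and $\mu_j(v(y_j,x'))=1$.

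Put $m_j=\mu_j(f)\le n$. Then $f(y,z^2)$ is divisible by $\prod_j[z,y_j]^{m_j}$. So it is a $K[y]$-linear combination, possibly empty, of products of $2n$ brackets $[z,x]$, of which $m_j$ have $x=y_j$ and the others have $x\in\{e_1,e_2\}$. In each product list equal brackets consecutively and pair the $i$-th with the $(n+i)$-th. Since $m_j\le n$, no pair contains the same $y_j$ twice. Replace each pair $[z,x][z,x']$ by $v(x,x')$.

This gives a polynomial $f'$ of the required form which agrees with $f$ on the cone $\Delta=0$. Hence $f-f'=\Delta f''$, where either $f''=0$ or $\mu_j(f'')\ge m_j-1$ for all $j$. We finish by induction on $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:powers}\,\ref{it:powers-yes}]
Quasi-split groups are covered by Theorem~\ref{thm:Knop}, and anisotropic groups by Theorem~\ref{thm:split}. So let $\dim E=3$ and let $G^r/H$ be $k$-spherical.

By the theorem of Borel and Tits we may assume that $H\subseteq Q=P^s\times G^{r-s}$, that $W=R_uH$ is a subspace of $R_uQ=E^s$, and that a Levi subgroup $S$ of $H$ lies in $L^s\times G^{r-s}$. The group $H$ has a dense orbit in $Q^-\backslash G^r$, hence in the open cell $E^s$. There $W$ acts by translations and $S$ acts linearly. So $S$ has a dense orbit in $E^s/W$.

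Decompose $E^s/W=\bigoplus_iV_i$ into $S$-modules which are simple over $k$. Let $\chi_j$ be the similitude character of $S$ on the $j$-th copy $E_j$ of $E$. If the map $E_j\to V_i$ is non-zero, then it is surjective and $V_i$ is isomorphic to a $k$-submodule of $E_j$. As $E_j$ is anisotropic, $V_i$ then carries a non-degenerate quadratic form $q_{ij}$ with multiplier $\chi_j$.

For given $j$ this happens for at most one $i$, since otherwise $q_{ij}/q_{i'j}$ would be a non-constant $S$-invariant rational function. If $\dim V_i=3$, then $\chi_j^3$ is the square of the determinant of $V_i$. So $(q_{ij}/q_{ij'})^3$ is invariant, and the forms $q_{ij}$ on $V_i$ are proportional.

It follows that $G^r/W$ is a product of copies of $G$, copies of $G/U$, and varieties as in Lemma~\ref{lemma:conic}. Thus $K[G^r/W]$ is finitely generated, and so is $K[G^r/H]$.
\end{proof}

\end{document}
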